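\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[De Bruijn tori in every dimension]{De Bruijn tori in every dimension over alphabets of prime power size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A de Bruijn torus is a periodic $d$-dimensional array in which every pattern of a given rectangular shape occurs exactly once per period. For alphabets of prime power size, Paterson showed in 1996 that the obvious conditions on the periods are sufficient when $d=2$. We prove that they are sufficient for every $d$. The same holds when the patterns are shared among several arrays, and the binary planar case of this answers a question of Etzion on de Bruijn array codes. We also determine, for every alphabet and every dimension, when there is a torus whose period and window are both cubes. The arrays are built from cyclic polynomials over a finite field, in coordinates in which translation acts as a counter.
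\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix an alphabet of size $c\geq 2$ and vectors $r=(r_1,\ldots,r_d)$ and $u=(u_1,\ldots,u_d)$ of positive integers. Write $|u|:=u_1\cdots u_d$, and call the elements of $\prod_i\{0,\ldots,u_i-1\}$ \emph{cells}. An \emph{array} is a function $x$ from $\Z^d$ to the alphabet that has period $r_i$ in direction $i$. Its \emph{window} at $\gamma\in\Z^d$ is the function $\alpha\mapsto x(\gamma+\alpha)$ on the cells. We study two kinds of objects:
\begin{itemize}
\item An $(r;u)$-\emph{perfect factor} is a family of arrays in which each of the $c^{|u|}$ possible windows occurs in exactly one array and at exactly one position modulo $r$.
\item An $(r;u)$-\emph{de Bruijn torus}, or \emph{perfect map}, is a perfect factor that consists of a single array.
\end{itemize}
The tori of dimension one are the de Bruijn sequences. Those of dimension two are used for position sensing and structured light; see the references in \cite{Etz24}.

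A perfect factor has $c^{|u|}/|r|$ arrays, so it is a torus exactly when $|r|=c^{|u|}$. It can exist only if
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $|r|$ divides $c^{|u|}$; and
\item\label{N2} $r_i>u_i$ for every $i$ with $u_i\geq2$.
\end{enumerate}
Indeed, if $r_i\leq u_i$, then a constant window recurs one step further in direction $i$. This forces $r_i=1$, and then $u_i=1$.

The question of whether these conditions are sufficient goes back to work of Hurlbert and Isaak \cite{HI93,HI95}; see also \cite{Isa02} and, for $d=2$, \cite[Problem 480]{JSH09}. For prime powers $c$, sufficiency was proved for $d=1$ by Etzion \cite{Etz88} and Paterson \cite{Pat95}, and for tori with $d=2$ by Paterson \cite{Pat94,Pat96}. For $d\geq3$, the constructions known to us \cite{Coc88,HI93,HI95,Isa02,HorI08} cover special families of periods, even when $c=2$. Our main result removes the restriction on the dimension.

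\begin{theorem}\label{t:main}
Let $c$ be a prime power and let $d\geq 1$. An $(r;u)$-perfect factor exists if and only if \ref{N1} and \ref{N2} hold. In particular, an $(r;u)$-de Bruijn torus exists if and only if $|r|=c^{|u|}$ and \ref{N2} holds.
\end{theorem}

The theorem also adds to the planar literature. Hurlbert, Mitchell and Paterson \cite{HMP96} raised the existence question for planar perfect factors, and settled it for prime powers $c$ when $u=(2,2)$. Etzion \cite{Etz24} studied the binary case under the name \emph{de Bruijn array codes}, constructed several families, and asked for a proof that the necessary conditions suffice. Theorem~\ref{t:main} supplies one.

Our second result concerns arbitrary alphabets.

\begin{theorem}\label{t:cubes}
Let $c\geq2$ be any integer and assume \ref{N1}. Suppose that $c$ has a prime factor $p$ such that, whenever $u_i\geq2$, the period $r_i$ is divisible by a power of $p$ larger than $u_i$. Then an $(r;u)$-perfect factor exists. In particular, a $d$-dimensional de Bruijn torus with all periods equal to $R$ and all window sides equal to $U$ exists if and only if $R^d=c^{U^d}$.
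\end{theorem}

For $d=2$, the last statement is the problem of square tori, which was posed by Chung, Diaconis and Graham \cite{CDG92} and treated in \cite{FFMS85,HI93,Pat96}. Some cubes with $d=3$ appear in \cite{HorI08}.

Our construction shares the viewpoint of cyclic polynomials with Chan's bijection between necklaces and zero-sum multisets \cite{Cha19}. Chan treats a word as an element of $\F_q[X]/(X^n-1)$ and finds coordinates in which rotation advances a counter and leaves everything else fixed. He writes these coordinates out in base $q$, and a linear congruence then singles out one rotation of each word. Here we prescribe $d$ counters, one for each direction, and spread their digits over the cells so that a window reveals all of them. Our periods are powers of the characteristic, so the powers of $X-1$ replace the distinct irreducible factors used in \cite{Cha19}. The digits can be read only once the position is known modulo a short period. The main step is therefore to place $d$ \emph{markers} that give away this information and waste no cell. Example~\ref{e:torus} shows the outcome for a binary $8\times8\times4$ torus.

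Several of our tools are variants of classical ones, and we credit them where they are used. The new ingredients are the layout of markers and digits in Definitions~\ref{d:layout} and~\ref{d:arrays}, and the planar induction of Lemma~\ref{l:plane}.

The tools are collected in \S\ref{s:prelim}. Theorem~\ref{t:main} is proved in \S\ref{s:main} and Theorem~\ref{t:cubes} in \S\ref{s:cubes}. Two remaining questions are stated in \S\ref{s:open}.

\section{Preliminaries}\label{s:prelim}

From now on $p$ is a prime. A perfect factor has \emph{exponents} $k=(k_1,\ldots,k_d)$ if $r_i=p^{k_i}$ for all $i$. For an integer $v\geq2$, let $\kappa(v)$ be the least integer with $p^{\kappa(v)}>v$. We have $\kappa(v)\leq v-1$, except that $\kappa(2)=2$ when $p=2$. If all $u_i\geq2$, then \ref{N2} says that $k_i\geq\kappa(u_i)$ for all $i$. In that case $\sum_i\kappa(u_i)\leq\sum_i u_i\leq|u|$, so there is a vector $k'$ with
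\[
\kappa(u_i)\leq k_i'\leq k_i \quad\text{for all $i$},\qquad \sum_i k_i'=\min\Big(\sum_i k_i,\ |u|\Big).
\]
We call $k'$ a \emph{truncation} of $k$.

The following two cases of Theorem~\ref{t:main} are taken from the literature.

\begin{theorem}[\cite{Etz88,Pat95} and \cite{Pat94,Pat96}]\label{t:known}
Let the alphabet be $\F_p$, and let $u_i\geq 2$ and $p^{k_i}>u_i$ for all $i$. A perfect factor with exponents $k$ exists
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item if $d=1$ and $k_1\leq u_1$;
\item if $d=2$ and $k_1+k_2=u_1u_2$. \qed
\end{enumerate}
\end{theorem}

Let $S$ be the shift $(Sy)(h)=y(h+1)$ on sequences $y:\Z\to\F_p$, and let $D:=S-1$. The \emph{degree} of $y$ is the least $\delta$ with $D^{\delta+1}y=0$. Since $S^{p^k}-1=D^{p^k}$, a sequence has period $p^k$ if and only if its degree is less than $p^k$. The sequences $\binom ha$ with $0\leq a<v$ form a basis of the sequences of degree less than $v$, and such a sequence is determined by any $v$ consecutive terms. The degree of a product is at most the sum of the degrees. By Lucas's theorem, the base-$p$ digit of $h$ of weight $p^j$ is $\binom h{p^j}$. For arrays, $D_i$ and $\deg_i$ refer to direction $i$.

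Our markers are the sequences of fixed degree that Etzion \cite{Etz88} used to build perfect factors. As in \cite{Cha19}, a few linear conditions select a single rotation. Put
\[
J(v):=\{v-p^s \mid 0\leq s<\kappa(v)\},
\]
and note that $v-1\in J(v)$.

\begin{lemma}\label{l:marker}
Let $v\geq2$ and $\lambda\in\F_p$, and consider the sequences
\[
y(h)=\binom hv+\lambda\binom h{v-1}+\sum_{0\leq a<v,\ a\notin J(v)}\lambda_a\binom ha \qquad(\lambda_a\in\F_p).
\]
If two of them have equal windows of length $v$, at $g$ and $g'$ respectively, then $g\equiv g'\pmod{p^{\kappa(v)}}$.
\end{lemma}

\begin{proof}
Call the sequences $y$ and $y'$, and assume $g\geq g'$. The sequence $S^gy-S^{g'}y'$ has degree less than $v$ and $v$ consecutive zeros, so $y'=S^{g-g'}y$. Suppose that $g-g'=p^s\ell$ with $s<\kappa(v)$ and $p\nmid\ell$. Then $y'-y=((1+D^{p^s})^\ell-1)y$ has degree exactly $v-p^s\in J(v)$. This is impossible, because $y'-y$ is a combination of the $\binom ha$ with $a\notin J(v)$.
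\end{proof}

\begin{definition}\label{d:basis}
Let $n\geq v$. A \emph{triangular $(n,v)$-basis} over $\Z_m$ is a list of sequences $\rho_0,\ldots,\rho_{v-1}:\Z\to\Z_m$ of period $n$ such that
\begin{itemize}
\item $\rho_a(h)=0$ for $0\leq h<a$, and $\rho_a(a)=1$;
\item for every $g$, their windows of length $v$ at $g$ form a basis of $\Z_m^v$.
\end{itemize}
Given $g$, we write $\psi_b(y)$ for the $b$-th coordinate, in this basis, of the window of $y$ at $g$. The functional $\psi_b$ depends only on $g$ modulo $n$.
\end{definition}

If $n$ and $m$ are powers of $p$, then $\rho_a(h):=\binom{h\bmod n}{a}$ is such a basis, since it reduces to $\binom ha$ modulo $p$. We call it the \emph{binomial basis}.

\begin{lemma}\label{l:crossing}
Let $f:\Z\to\Z_m$, let $y(h):=f(\lfloor h/n\rfloor)\rho_a(h)$, and let $t:=\lfloor g/n\rfloor$. Then
\[
\psi_b(y)=\begin{cases}0&\text{if } b<a;\\ f(t+\eta)&\text{if }b=a;\\ \nu\cdot(f(t+1)-f(t))&\text{if }b>a,\end{cases}
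\]
where $\eta\in\{0,1\}$ and $\nu\in\Z_m$ depend only on $a$, $b$ and $g\bmod n$.
\end{lemma}

\begin{proof}
Suppose that exactly $j$ positions $h$ of the window have $\lfloor h/n\rfloor=t+1$. They are congruent to $0,\ldots,j-1$ modulo $n$. Let $\rho'$ agree with $\rho_a$ at these positions and vanish on the rest of the window. On the window, $y=f(t)\rho_a+(f(t+1)-f(t))\rho'$. If $a\geq j$, then $\rho'=0$, and we take $\eta=0$. If $a<j$, we use that $\rho'-\rho_a$ vanishes at the $j$ positions. By triangularity, $\psi_b(\rho')=\psi_b(\rho_a)$ for all $b<j$, and we take $\eta=1$.
\end{proof}

We now store counters in an array. The resulting families are perfect multi-factors in the sense of \cite{Mit94,Isa02}. For $d=1$ and $n=u$, the idea of writing consecutive integers side by side is the one behind the perfect necklaces of \cite{ABFY16}.

\begin{definition}\label{d:counter}
Let $n_i\geq u_i$ for all $i$. Let the alphabet $A$ be a product of rings $\Z_{q^s}$ with $q$ prime, called \emph{tracks}. For every track, fix a triangular $(n_i,u_i)$-basis $(\rho_{i,a})_a$ in each direction $i$, and put $\rho_\alpha(\gamma):=\prod_i\rho_{i,\alpha_i}(\gamma_i)$.

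A track $\Z_{q^s}$ has $s$ \emph{slots} at every cell. They have \emph{weights} $1,q,\ldots,q^{s-1}$, and each holds a digit of radix $q$. Order the slots of all tracks by the lexicographic order of their cells, breaking ties arbitrarily. Give each slot a \emph{label} in $\{0,\ldots,d\}$, and for $i\geq 1$ let $R_i$ be the product of the radices of the slots labeled $i$. At the position $\gamma$, these slots hold the mixed-radix digits of $t_i:=\lfloor\gamma_i/n_i\rfloor \bmod R_i$, least significant first. The slots labeled $0$ hold constants. In each track, the array takes the value
\[
\sum_{\alpha}\ \sum_{\text{slots at }\alpha}(\text{weight})\cdot(\text{digit})\cdot\rho_\alpha(\gamma).
\]
The \emph{counter family} consists of these arrays, for all choices of the constants.
\end{definition}

\begin{lemma}\label{l:counter}
In a counter family, the window at $\gamma$ and the residues $\gamma_i\bmod n_i$ together determine the constants and the residues $\gamma_i\bmod n_iR_i$. Consequently, if $z$ ranges over an $(n;u)$-perfect factor over an alphabet $A'$ and $x$ ranges over a counter family, then the pairs $(z,x)$ form a perfect factor over $A'\times A$ with periods $n_iR_i$.
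\end{lemma}

\begin{proof}
We find the constants and the digits of the $t_i$ cell by cell, in lexicographic order. At the cell $\beta$, apply $\psi_{\beta_i}$ in each direction $i$ to each track. By Lemma~\ref{l:crossing}, a slot at $\alpha\neq\beta$ contributes only if it has a label $i\geq1$, with $\alpha_i<\beta_i$ and $\alpha_j=\beta_j$ for $j\neq i$. Such a slot comes earlier. Its contribution is known, because the lowest digits of $t_i$ determine the same digits of $t_i+1$.

What remains is the weighted sum of the digits in the slots at $\beta$, and it determines each of them. In a slot labeled $i\geq 1$, the digit is that of $t_i+\eta$ for a known $\eta$. Together with the lower digits of $t_i$, it gives the digit of $t_i$. This proves the first claim.

It follows that the window of $(z,x)$ determines the pair and the position. The number of choices of a pair and a position is $|A'|^{|u|}|A|^{|u|}$, so every window occurs.
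\end{proof}

Finally, directions with $u_i=1$ may be ignored. Suppose that \ref{N1} holds and $u_d=1$. A perfect factor for the first $d-1$ directions has a number of arrays divisible by $r_d$, and stacking them in groups of $r_d$ gives an $(r;u)$-perfect factor. (In dimension zero, the letters form a perfect factor.) \emph{We therefore assume from now on that all $u_i\geq2$.}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Until the last paragraph of this section, we seek perfect factors over $\F_p$. The exponents are required to satisfy $k_i\geq\kappa(u_i)$ and $\sum_ik_i\leq|u|$.

We first deal with the case in which some periods are short. The method of piling up translates of lower-dimensional arrays comes from \cite{Ma84,Coc88,Etz88}.

\begin{lemma}\label{l:short}
Assume that Theorem~\ref{t:main} holds for $c=p$ in all dimensions less than $d$. If $\sum_{i\in I}k_i<\prod_{i\in I}u_i$ for some nonempty proper subset $I$ of $\{1,\ldots,d\}$, then there is a perfect factor with exponents $k$.
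\end{lemma}

\begin{proof}
Let $I'$ be the complement of $I$. Put $w:=\prod_{i\in I}u_i$ and $w':=|u|/w$, and let $b:=w-\sum_{i\in I}k_i\geq1$. Take a perfect factor $(z_\lambda)_{\lambda\in\Z_p^b}$ in the directions $I$ with exponents $(k_i)_{i\in I}$. Its positions form the group $H:=\prod_{i\in I}\Z_{p^{k_i}}$.

In the directions $I'$, take a perfect factor over $\Z_p$ whose exponents $k'$ are a truncation of $(k_i)_{i\in I'}$. Pair it with a counter family over $H\times\Z_p^{b-1}$ with binomial bases, in which the slots of $H$ at the cell $0$ are labeled $0$. There are $(w-1)w'-\sum_{i\in I}k_i$ other slots, and this is at least $\sum_{i\in I'}(k_i-k_i')$. So we may label $k_i-k_i'$ slots with $i$ for each $i\in I'$, and the rest with $0$. By Lemma~\ref{l:counter}, we obtain a perfect factor of arrays $(\theta,\lambda)$ over $H\times\Z_p^b$ with exponents $(k_i)_{i\in I'}$. Since $\rho_0=1$, it is closed under adding a constant from $H$ to $\theta$.

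Choose one array $(\theta,\lambda)$ from each $H$-orbit, and set
\begin{equation}\label{eq:pile}
x(\gamma_I,\gamma_{I'}):=z_{\lambda(\gamma_{I'})}\big(\gamma_I+\theta(\gamma_{I'})\big).
\end{equation}
Reading each $I$-slice with the factor $(z_\lambda)$ is a bijection on windows. It turns the window of $x$ at $\gamma$ into the window of $(\theta+\gamma_I,\lambda)$ at $\gamma_{I'}$. Hence the arrays $x$ form a perfect factor.
\end{proof}

We come to the main construction. Let $d\geq2$, and put
\[
m_1:=u_1-1,\qquad m_i:=\kappa(u_i)\quad(i\geq2),\qquad n_i:=p^{m_i}.
\]
We reserve $m_i$ cells for a marker that reveals $\gamma_i\bmod n_i$. Let $a_j\in\{0,1\}$ be the residue of $j$ modulo $2$.

\begin{definition}\label{d:layout}
Define lines of cells
\begin{align*}
L_1&:=\{(*,u_2-1,\ldots,u_d-1)\},\\
L_j&:=\{(a_j,0,\ldots,0,*,u_{j+1}-1,\ldots,u_d-1)\}\qquad(2\leq j\leq d),
\end{align*}
where the free coordinate $*$ of $L_j$ is the $j$-th. The \emph{marker cells of level $1$} are the $\alpha\in L_1$ with $\alpha_1\geq1$. The \emph{marker cells of level $j\geq2$} are the $\alpha\in L_j$ with $\alpha_j\in J(u_j)$. All other cells are \emph{free}.

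For $e\geq2$, a cell is \emph{barred to $e$} if it lies on a line in direction $e$ through a marker cell of level at most $e$. A labeling of the free cells by $\{0,\ldots,d\}$ is \emph{admissible} if each $e\geq1$ is used exactly $k_e-m_e$ times, and never on a cell barred to $e$.
\end{definition}

The lines $L_j$ are disjoint, except that the cell of $L_1$ with $\alpha_1=0$ is a marker cell of level $2$. So there are $\sum_jm_j$ marker cells, and every cell of $L_1$ is one of them.

\begin{lemma}\label{l:labeling}
Suppose that $k_i\geq m_i$ for all $i$, that $\sum_i k_i\leq|u|$, and that
\begin{equation}\label{eq:hall}
k_e\leq|u|-u_e\Big(u_1+\sum_{1<j<e}m_j\Big)-\sum_{j>e}m_j+m_e\qquad(2\leq e\leq d).
\end{equation}
Then an admissible labeling exists.
\end{lemma}

\begin{proof}
No free cell is barred to two labels $e<e'$. Indeed, a cell barred to $e$ has $\alpha_{e'}=u_{e'}-1$, and every cell barred to $e'$ with this property is a marker cell. The total demand $\sum_e(k_e-m_e)$ is at most the number of free cells. By Hall's marriage theorem, it therefore suffices to check each label $e\geq2$ on its own. The cells barred to $e$ lie on at most $1+\sum_{j<e}m_j$ lines of length $u_e$, which contain all marker cells of level at most $e$. There are $\sum_{j>e}m_j$ further marker cells. By \eqref{eq:hall}, at least $k_e-m_e$ cells remain.
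\end{proof}

In the directions $i\geq2$ we use the binomial basis. In direction $1$ we use the binomial basis with its first member replaced by
\[
\rho_{1,0}(h):=\binom{h+u_1-1}{u_1-1}.
\]
This sequence has degree $u_1-1$ and takes the value $1$ at $0$, so we still have a triangular $(n_1,u_1)$-basis. We write $\psi_{i,b}$ for the functionals in direction $i$. Note that $\psi_{1,0}$ sends the constant sequence $1$ to $1$. Since $\rho_{1,0}$ vanishes at $-1,\ldots,-(u_1-1)$, every window of $f(\lfloor h/n_1\rfloor)\rho_{1,0}(h)$ is a multiple of the window of $\rho_{1,0}$. Together with Lemma~\ref{l:crossing}, this gives, for every $f$,
\begin{equation}\label{eq:pure}
\psi_{i,b}\big(f(\lfloor h/n_i\rfloor)\rho_{i,a}(h)\big)=0\quad\text{for $a\neq b$, provided $b=0$ or $(i,b)=(1,1)$.}
\end{equation}

Unless $p=u_1=2$, the terms in one period of a $p$-ary de Bruijn sequence with window length $u_1-1$ sum to zero. That sequence is then $D\omega$ for some $\omega$ of period $n_1$; this is Lempel's lift \cite{Lem70}. When $p=u_1=2$ there is no such $\omega$, and a shear takes its place.

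\begin{definition}\label{d:arrays}
Fix an admissible labeling. Let $\pi$ range over the arrays of the corresponding counter family over $\F_p$ in which the marker cells hold the constant $0$. Put $T_j(\gamma):=\prod_{i>j}\binom{\gamma_i}{u_i-1}$ and
\[
\mu_1:=\omega(\gamma_1)\,T_1,\qquad \mu_2:=\binom{\gamma_2}{u_2}T_2,\qquad \mu_j:=\rho_{1,a_j}(\gamma_1)\binom{\gamma_j}{u_j}T_j\quad(j\geq3).
\]
Let $y:=\mu_2+\cdots+\mu_d+\pi$. If $(p,u_1)\neq(2,2)$, set $x:=\mu_1+y$. If $p=u_1=2$, set
\[
x(\gamma):=y\big(\gamma_1,\gamma_2+\theta(\gamma_1),\gamma_3,\ldots,\gamma_d\big),\qquad \theta(h):=\big\lfloor (h\bmod 2^{k_1})/2\big\rfloor.
\]
\end{definition}

\begin{example}\label{e:torus}
Let $p=2$, $u=(2,2,2)$ and $k=(3,3,2)$. The free cells are $(0,0,0)$, $(0,1,0)$ and $(1,1,0)$, and the labels $1,1,2$ are admissible. For $0\leq\gamma_1<8$, write $t:=\lfloor\gamma_1/2\rfloor$ and $g:=\gamma_2+t$. Then, modulo $2$,
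\[
x(\gamma)=\binom g2\gamma_3+\begin{cases}t+\binom t2g&\text{if $\gamma_1$ is even};\\[2pt] \binom{\gamma_3}2+\binom g4g&\text{if $\gamma_1$ is odd}.\end{cases}
\]
By the next lemma, this $8\times8\times4$ array contains each binary $2\times2\times2$ pattern exactly once.
\end{example}

\begin{lemma}\label{l:construction}
The arrays $x$ of Definition~\ref{d:arrays} form a perfect factor with exponents $k$, provided that $k_1\geq k_2$ and $k_1>m_2$ in the case $p=u_1=2$.
\end{lemma}

\begin{proof}
The arrays have periods $p^{k_i}$, and there are $|u|-\sum_ik_i$ constants to choose. So it suffices to show that the window at $\gamma$ determines the constants and the position. Assume first that $(p,u_1)\neq(2,2)$. Each $\mu_j$ and each term of $\pi$ is a product of $d$ functions of one variable, and the operators below act on these factors separately.

\emph{Step 1: finding $\gamma_1\bmod n_1$.} Apply $D_i^{u_i-1}$ for all $i\geq2$. This sends $\mu_1$ to $\omega(\gamma_1)$ and $\mu_2$ to $\gamma_2$, and it kills $\mu_j$ for $j\geq3$. The term of $\pi$ at a cell $\alpha$ can survive only if $\alpha\in L_1$, or if $\alpha$ has a label $e\geq2$ and lies on a line in direction $e$ that meets $L_1$. Both are excluded, since every cell of $L_1$ is a marker cell of level at most $2$. We thus see a window of $\omega$ of length $u_1$, up to an additive constant. Its differences form a window of the de Bruijn sequence $D\omega$, which gives $\gamma_1\bmod n_1$.

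\emph{Step 2: finding $\gamma_j\bmod n_j$ for $j=2,\ldots,d$ in turn.} Apply $\psi_{1,a_j}$, then $\psi_{i,0}$ for $1<i<j$, and then $D_i^{u_i-1}$ for $i>j$. These operators depend only on residues that we already know, and they leave a window of length $u_j$ in direction $j$. The contributions are as follows.
\begin{itemize}
\item Each $\mu_i$ with $i<j$ gives a known multiple of $\binom{\gamma_j}{u_j-1}$, and $\mu_j$ gives $\binom{\gamma_j}{u_j}$.
\item The marker $\mu_{j+1}$ is killed in direction $1$, because $a_{j+1}\neq a_j$. The later markers are killed in direction $j+1$, in which they are constant.
\item Consider the term of $\pi$ at a cell $\alpha$ with label $e\leq j$. By \eqref{eq:pure}, it survives only if $\alpha\in L_j$. Then $e\neq j$ because $L_j$ is barred to $j$, and $\alpha_j\notin J(u_j)$ because $\alpha$ is free. The term gives a multiple of $\binom{\gamma_j}{\alpha_j}$.
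\item If the label is $e>j$, the term survives only if the line through $\alpha$ in direction $e$ meets $L_j$. As $\alpha$ is not barred to $e$, we again get a multiple of $\binom{\gamma_j}{\alpha_j}$ with $\alpha_j\notin J(u_j)$.
\end{itemize}
Hence we see the window at $\gamma_j$ of a sequence as in Lemma~\ref{l:marker}, with $\lambda$ known. That lemma gives $\gamma_j\bmod n_j$.

\emph{Step 3: reading the digits.} The markers have periods $n_i$, so we can now subtract them. Lemma~\ref{l:counter}, applied to $\pi$, gives the constants and the position.

Now let $p=u_1=2$. Then $n_1=2$, and $\rho_{1,0}$ and $\rho_{1,1}$ are the indicator functions of the even and the odd integers. The window consists of two slices, with first coordinates $h\in\{\gamma_1,\gamma_1+1\}$, and $\psi_{1,a}$ selects the slice with $h\equiv a \pmod 2$. This slice equals the slice of $y$ at the position
\[
\gamma^{(h)}:=(h,\gamma_2+\theta(h),\gamma_3,\ldots,\gamma_d).
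\]
The operator of Step 1 returns the two values $\gamma_2+\theta(h)\bmod 2$. Since $k_1\geq2$, they agree exactly when $\gamma_1$ is even. We thus know $\gamma_1\bmod2$, and hence $\theta(\gamma_1+1)-\theta(\gamma_1)$ modulo $2^{k_1-1}$. It follows that the lowest $\ell$ binary digits of a coordinate of either position $\gamma^{(h)}$ determine the same digits for the other position. The only restriction is that $\ell\leq k_1-1$ for the second coordinate.

Each operator in Step 2, and each functional in the proof of Lemma~\ref{l:counter}, looks at a single slice. We apply it with the position $\gamma^{(h)}$ of that slice. As $m_2\leq k_1-1$, Step 2 gives both positions modulo $(n_1,\ldots,n_d)$. As $k_2\leq k_1$, Step 3 gives the constants and every digit of both positions, with one possible exception. When $k_2=k_1$, the leading digit of the second coordinate is found only for the slice that stores it. This does no harm, since that digit affects only its own slice and no digit lies above it. So we recover one of the positions $\gamma^{(h)}$ modulo $r$, and it determines $\gamma$ modulo $r$.
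\end{proof}

For $d=2$, condition \eqref{eq:hall} forces $k_2=\kappa(u_2)$. To reach other exponents in the plane, we enlarge the window by summation, as in \cite{FFMS85,Pat94}. This needs a bound on degrees. Let $\eps:=0$ if $p=2$ and $\eps:=1$ if $p$ is odd, so that $\kappa(v)\leq v-\eps$ for all $v\geq 2$.

\begin{definition}\label{d:roomy}
A planar perfect factor with exponents $k$ is \emph{roomy} if each of its arrays satisfies
\begin{equation}\label{eq:roomy}
\deg_ix+(k_i+\eps-u_i)<p^{k_i}\qquad(i=1,2).
\end{equation}
\end{definition}

Inequality \eqref{eq:roomy} is automatic if $k_i\leq u_i-\eps$. It also holds if
\begin{equation}\label{eq:low}
\deg_ix<p^{k_i-1}+u_i,
\end{equation}
because $k_i+\eps\leq(p-1)p^{k_i-1}$.

\begin{lemma}\label{l:lift}
Suppose that there is a roomy perfect factor with window $(u_1-1,u_2)$ and exponents $(k_1,k_2)$, where $u_1\geq 3$ and $k_1\geq u_1-\eps$. Then, for $0\leq j\leq u_2$, there is a roomy perfect factor with window $(u_1,u_2)$ and exponents $(k_1,k_2+j)$.
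\end{lemma}

\begin{proof}
For each array $z$ of the given factor, let $\tilde z$ be the solution of $D_1\tilde z=z$ that vanishes when $\gamma_1=0$. Then $\deg_2\tilde z\leq\deg_2z$, and $\deg_1\tilde z\leq\deg_1z+1<p^{k_1}$ by \eqref{eq:roomy}. So $\tilde z$ has the periods of $z$. Let $\pi$ range over a one-dimensional counter family over $\F_p$ with the binomial $(p^{k_2},u_2)$-basis and $j$ nonconstant slots. Put $x(\gamma):=\tilde z(\gamma)+\pi(\gamma_2)$.

Applying $D_1$ to a window of $x$ gives a window of $z$. This determines $z$ and $\gamma$ modulo $(p^{k_1},p^{k_2})$. We subtract $\tilde z$ and use Lemma~\ref{l:counter} to find $\pi$ and $\gamma_2\bmod p^{k_2+j}$. By counting, the arrays $x$ form a perfect factor.

In direction $1$, the side of the window grew by one and the degree by at most one, so \eqref{eq:roomy} persists. If $j=0$, it persists in direction $2$ because $\deg\pi<u_2$. If $j\geq1$, every term of $x$ has period $p^{k_2+j-1}$ in direction $2$, except the term with the leading digit. That term is $\binom{\gamma_2}{p^{k_2+j-1}}\binom{\gamma_2}{a}$ for some $a<u_2$, so \eqref{eq:low} holds for the new exponent.
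\end{proof}

\begin{lemma}\label{l:seed}
Let $u_1-1\leq k_1\leq u_1u_2-\kappa(u_2)$. If $p=u_1=2$, assume that $u_2=3$ and $k_1\in\{3,4\}$. Then there is a roomy perfect factor with window $(u_1,u_2)$ and exponents $(k_1,\kappa(u_2))$.
\end{lemma}

\begin{proof}
Label the first $k_1-m_1$ free cells with $1$ and the others with $0$, and apply Lemma~\ref{l:construction}. Inequality \eqref{eq:roomy} is automatic in direction $2$, and also in direction $1$ if $k_1=m_1$. If $k_1>m_1$ and $(p,u_1)\neq(2,2)$, then \eqref{eq:low} holds in direction $1$, by the last argument in the previous proof.

In the remaining case, write $t:=\lfloor\gamma_1/2\rfloor$. The arrays are
\[
x=\binom{\gamma_2+t}3+(\gamma_1+1)\,t+\gamma_1\binom t2+\gamma_1\,(\gamma_2+t)\,f,
\]
where $f$ is a constant if $k_1=3$, and $f=\binom{\gamma_1}8$ if $k_1=4$. If $k_1=3$, each of the four terms sums to zero over $0\leq\gamma_1<8$. Since $D^7=1+S+\cdots+S^7$, we get $\deg_1x\leq6$. If $k_1=4$, the first three terms have period $8$ and the last has degree at most $1+2+8$, so $\deg_1x\leq11$. In both cases \eqref{eq:roomy} holds.
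\end{proof}

\begin{lemma}\label{l:plane}
Let $d=2$. If $k_i\geq u_i-\eps$ for $i=1,2$ and $k_1+k_2<u_1u_2$, then there is a roomy perfect factor with exponents $k$.
\end{lemma}

\begin{proof}
We use induction on $u_1+u_2$. If $k_2\geq2u_2-\eps$, then $k_1+k_2<u_1u_2$ forces $u_1\geq3$. We apply the induction hypothesis to the window $(u_1-1,u_2)$ and the exponents $(k_1,k_2-u_2)$, and then use Lemma~\ref{l:lift}. By symmetry, we may now assume that $k_i\leq2u_i-1-\eps$ for $i=1,2$, and that $u_1\geq u_2$.

Write $\kappa:=\kappa(u_2)$, so that $k_2\geq\kappa$. We look for $s\in\{0,1,2\}$ with
\begin{equation}\label{eq:s}
k_2\leq\kappa+su_2,\qquad k_1\leq(u_1-s)u_2-\kappa,
\end{equation}
such that Lemma~\ref{l:seed} applies to the window $(u_1-s,u_2)$ and the exponent $k_1$. Then $s$ applications of Lemma~\ref{l:lift} finish the proof. Given \eqref{eq:s}, Lemma~\ref{l:seed} applies whenever $u_1-s\geq3-\eps$.

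\emph{Case 1: $u_2\geq5$, or $u_2=4$ and $p$ is odd.} Take $s=2$. Then $u_1-s\geq3-\eps$, and the bound on $k_2$ is clear. The bound on $k_1$ follows from $(u_1-2)(u_2-2)\geq(u_2-2)^2\geq\kappa+3-\eps$.

\emph{Case 2: $u_2=3$, or $u_2=4$ and $p=2$.} Take $s=1$. Here $u_2-1-\eps\leq\kappa\leq u_2-1$, which gives the bound on $k_2$. Unless $p=2$ and $u=(3,3)$, we have $u_1-s\geq3-\eps$ and $(u_1-2)(u_2-2)\geq2-\eps$, and the latter gives the bound on $k_1$. If $p=2$ and $u=(3,3)$, we exchange the directions if necessary so that $k_1\leq k_2$. Then $k_1\in\{3,4\}$, which is the special case of Lemma~\ref{l:seed}.

\emph{Case 3: $u_2=2$.} Here $\kappa=2-\eps$, and we take $s:=k_2-\kappa\in\{0,1\}$. We have
\[
u_1-\eps\leq k_1\leq2u_1-1-\kappa-s .
\]
This gives \eqref{eq:s}, and also $u_1-s\geq3$ when $p=2$. When $p$ is odd, we have $u_1-s\geq2$ unless $u=(2,2)$ and $k=(1,2)$. In that case we exchange the two directions and take $s=0$.
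\end{proof}

All the pieces are now in place.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Necessity was shown in \S\ref{s:intro}. For sufficiency, first let $c=p$ and use induction on $d$. The case $d=1$ is Theorem~\ref{t:known}(i). For $d\geq2$, Lemma~\ref{l:short} lets us assume that
\begin{equation}\label{eq:long}
\sum_{i\in I}k_i\geq\prod_{i\in I}u_i\qquad\text{for every nonempty proper subset $I$.}
\end{equation}
In particular, $k_i\geq u_i$ for all $i$. The case $d=2$ now follows from Theorem~\ref{t:known}(ii) and Lemma~\ref{l:plane}.

Let $d\geq3$. Number the directions so that $k_1$ is the largest exponent and $k_d$ is the smallest, with one exception: if $d=3$ and exactly one of $u_2,u_3$ equals $2$, we make that direction the third. We have $k_i\geq m_i$ for all $i$, and we check \eqref{eq:hall}.

Suppose that $e<d$. Put $P:=u_1\cdots u_e$ and $Q:=|u|/P$. Then $u_e(u_1+\sum_{1<j<e}m_j)\leq P$. Also $\sum_{j>e}m_j-m_e\leq Q-2$, since $m_e\geq2$ when $p=2$, and $m_j\leq u_j-1$ when $p$ is odd. The right side of \eqref{eq:hall} is thus at least $PQ-P-Q+2\geq PQ/2$. This is at least $k_e$, because $k_e\leq k_1$.

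Suppose that $e=d\geq4$, and put $w:=|u|/u_d$. Then
\[
u_1+\sum_{1<j<d}m_j\leq\sum_{j<d}u_j\leq\frac{(d-1)w}{2^{d-2}}\leq\frac{3w}4,
\]
so the right side of \eqref{eq:hall} is at least $|u|/4\geq k_d$.

Suppose that $e=d=3$. The right side of \eqref{eq:hall} is $B:=u_3(u_1u_2-u_1-m_2)+m_3$.
\begin{itemize}
\item If $u_2,u_3\geq3$, then $B\geq u_3(u_1-1)(u_2-1)\geq|u|/3\geq k_3$.
\item If $u_2\geq3$ and $u_3=2$, then $B\geq2(u_1-1)(u_2-1)+1\geq u_1u_2-1$, while $k_3\leq(|u|-k_2)/2\leq u_1u_2-1$.
\item If $u_2=u_3=2$, then $B\geq2u_1-2\geq\lfloor4u_1/3\rfloor\geq k_3$.
\end{itemize}

Lemmas~\ref{l:labeling} and~\ref{l:construction} now give the perfect factor, unless $p=u_1=2$ and $k_1\leq m_2$. In that case $k_1\geq k_2\geq u_2\geq m_2$ forces $u_2=m_2$, so $k_1=u_2=2$. Hence $k_i=u_i=2$ for all $i$. A set $I$ of three directions then violates the inequality in \eqref{eq:long}, so $d=3$. Let $z$ be a binary $4\times4$ torus with window $(2,2)$, from Theorem~\ref{t:known}(ii), and let $H:=\Z_4^2$. Each of the four cosets of $2H$ has sum zero, so its elements are the consecutive differences of some $\theta:\Z_4\to H$. As in \eqref{eq:pile}, form the four arrays $z((\gamma_1,\gamma_2)+\theta(\gamma_3))$. A window determines $\theta(\gamma_3+1)-\theta(\gamma_3)$, hence the array and $\gamma_3$, and then $(\gamma_1,\gamma_2)$. This completes the case $c=p$.

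Finally, let $c=p^a$. By \ref{N1}, $r_i=p^{k_i}$ with $\sum_i k_i\leq a|u|$. Take a perfect factor over $\F_p$ whose exponents $k'$ are a truncation of $k$. A counter family over $\Z_p^{a-1}$ with binomial bases has $(a-1)|u|\geq\sum_i(k_i-k_i')$ slots. Label $k_i-k_i'$ of them with $i$ and the rest with $0$, and apply Lemma~\ref{l:counter}.
\end{proof}

\section{Proof of Theorem~\ref{t:cubes}}\label{s:cubes}

To add tracks of characteristic other than $p$, we need bases that do not depend on the characteristic. Matrices of the following kind are known from burst-erasure coding \cite{HT08}. We include the short proof.

\begin{lemma}\label{l:euclid}
For all $n\geq v\geq1$ and $m\geq2$, there is a triangular $(n,v)$-basis over $\Z_m$.
\end{lemma}

\begin{proof}
We construct an $n\times v$ integer matrix whose first $v$ rows form the identity $I_v$, and in which any $v$ cyclically consecutive rows have determinant $\pm1$. Its columns, extended periodically, are the required basis. We use induction on $n+v$.

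If $n=v$, take $I_v$. If $n\geq2v$, put a copy of $I_v$ on top of the matrix for $(n-v,v)$. Each new set of consecutive rows is a permutation of the rows of $I_v$. If $v<n<2v$, write the matrix for $(n,n-v)$ as $\left(\begin{smallmatrix}I_{n-v}\\ P\end{smallmatrix}\right)$, and consider $\left(\begin{smallmatrix}-P^{\mathsf T}\\ I_v\end{smallmatrix}\right)$. The maximal minors of these two matrices on complementary sets of rows agree up to sign. The complement of a cyclic interval is a cyclic interval, so it remains only to rotate the rows until $I_v$ comes first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubes}]
As explained in \S\ref{s:prelim}, we may assume that all $u_i\geq2$. Let $p^{k_i}$ be the largest power of $p$ dividing $r_i$, so that $k_i\geq\kappa(u_i)$. Let $k'$ be a truncation of $k$, and put $n_i:=p^{k_i'}$ and $R_i:=r_i/n_i$. By Theorem~\ref{t:main}, there is an $(n;u)$-perfect factor over $\F_p$.

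By \ref{N1} and the choice of $k'$, the product $R_1\cdots R_d$ divides $(c/p)^{|u|}$. Take one track $\Z_q$ for each prime factor $q$ of $c/p$, counted with multiplicity, with the bases of Lemma~\ref{l:euclid}. The slots can then be labeled so that the radices of those labeled $i$ have product $R_i$. Lemma~\ref{l:counter} gives the $(r;u)$-perfect factor.

For the last statement, the condition $R^d=c^{U^d}$ is necessary by counting. Conversely, suppose that it holds, and let $p$ be any prime factor of $c$. If $U=1$, the hypothesis on $p$ is vacuous. If $U\geq2$, the exponent of $p$ in $R$ is at least $U^d/d\geq U$, and $p^U>U$.
\end{proof}

\section{Some open problems}\label{s:open}

We end with two questions that our construction leaves unanswered.

\begin{enumerate}
\item Are \ref{N1} and \ref{N2} sufficient for $d\geq3$ when $c$ is not a prime power? In Theorem~\ref{t:cubes}, a single prime carries the markers of all directions. It therefore says nothing about parameters such as $c=30$, $u=(2,2,2)$ and $r=(2^8,3^8,5^8)$.

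\item Can the perfect factors of Theorem~\ref{t:main} always be chosen so that a given window can be located in time polynomial in $|u|\log c$? The proof of Lemma~\ref{l:construction} is an explicit decoding procedure, but we have used Theorem~\ref{t:known} only as an existence statement.
\end{enumerate}

\begin{thebibliography}{FFMS85}

\bibitem[ABFY16]{ABFY16} N. \'Alvarez, V. Becher, P. A. Ferrari and S. A. Yuhjtman, Perfect necklaces, \emph{Adv. in Appl. Math.} 80 (2016), 48--61.

\bibitem[Cha19]{Cha19} S. H. Chan, A bijection between necklaces and multisets with divisible subset sum, \emph{Electron. J. Combin.} 26 (2019), Paper 1.37.

\bibitem[CDG92]{CDG92} F. Chung, P. Diaconis and R. Graham, Universal cycles for combinatorial structures, \emph{Discrete Math.} 110 (1992), 43--59.

\bibitem[Coc88]{Coc88} J. C. Cock, Toroidal tilings from de Bruijn--Good cyclic sequences, \emph{Discrete Math.} 70 (1988), 209--210.

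\bibitem[Etz88]{Etz88} T. Etzion, Constructions for perfect maps and pseudorandom arrays, \emph{IEEE Trans. Inform. Theory} 34 (1988), 1308--1316.

\bibitem[Etz24]{Etz24} T. Etzion, On de Bruijn array codes, Part I: Nonlinear codes, arXiv:2407.18122 (2024).

\bibitem[FFMS85]{FFMS85} C. T. Fan, S. M. Fan, S. L. Ma and M. K. Siu, On de Bruijn arrays, \emph{Ars Combin.} 19A (1985), 205--213.

\bibitem[HT08]{HT08} H. D. L. Hollmann and L. M. G. M. Tolhuizen, Optimal codes for correcting a single (wrap-around) burst of erasures, \emph{IEEE Trans. Inform. Theory} 54 (2008), 4361--4364.

\bibitem[HorI08]{HorI08} M. Horv\'ath and A. Iv\'anyi, Growing perfect cubes, \emph{Discrete Math.} 308 (2008), 4378--4388.

\bibitem[HI93]{HI93} G. Hurlbert and G. Isaak, On the de Bruijn torus problem, \emph{J. Combin. Theory Ser. A} 64 (1993), 50--62.

\bibitem[HI95]{HI95} G. Hurlbert and G. Isaak, New constructions for de Bruijn tori, \emph{Des. Codes Cryptogr.} 6 (1995), 47--56.

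\bibitem[HMP96]{HMP96} G. Hurlbert, C. J. Mitchell and K. G. Paterson, On the existence of de Bruijn tori with two by two windows, \emph{J. Combin. Theory Ser. A} 76 (1996), 213--230.

\bibitem[Isa02]{Isa02} G. Isaak, Constructions for higher dimensional perfect multifactors, \emph{Aequationes Math.} 64 (2002), 70--88.

\bibitem[JSH09]{JSH09} B. Jackson, B. Stevens and G. Hurlbert, Research problems on Gray codes and universal cycles, \emph{Discrete Math.} 309 (2009), 5341--5348.

\bibitem[Lem70]{Lem70} A. Lempel, On a homomorphism of the de Bruijn graph and its applications to the design of feedback shift registers, \emph{IEEE Trans. Comput.} C-19 (1970), 1204--1209.

\bibitem[Ma84]{Ma84} S. L. Ma, A note on binary arrays with a certain window property, \emph{IEEE Trans. Inform. Theory} 30 (1984), 774--775.

\bibitem[Mit94]{Mit94} C. J. Mitchell, Constructing $c$-ary perfect factors, \emph{Des. Codes Cryptogr.} 4 (1994), 341--368.

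\bibitem[Pat94]{Pat94} K. G. Paterson, Perfect maps, \emph{IEEE Trans. Inform. Theory} 40 (1994), 743--753.

\bibitem[Pat95]{Pat95} K. G. Paterson, Perfect factors in the de Bruijn graph, \emph{Des. Codes Cryptogr.} 5 (1995), 115--138.

\bibitem[Pat96]{Pat96} K. G. Paterson, New classes of perfect maps I, II, \emph{J. Combin. Theory Ser. A} 73 (1996), 302--334 and 335--345.

\end{thebibliography}

\end{document}
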